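# Fractional Brownian motion with Hurst index H = 0 and β-ensembles: sharp thresholds in total variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine down to which scale the log-characteristic polynomial of a β-ensemble can be coupled so as to be *equal* to fractional Brownian motion with zero Hurst index. The field is regularized and sampled at spacing $1/d_N$ across a macroscopic interval of the bulk. For $\beta\neq2$, its total variation distance from this Gaussian process rises from 0 to 1 at $d_N\asymp N^{2/3}$, with an explicit profile. The field remains Gaussian, with a covariance corrected by Dyson's entropy term, up to $d_N=N^{4/5+o(1)}$. Beyond that it is asymptotically singular to every Gaussian law. For $\beta=2$ neither transition occurs. For the GUE, the distance tends to 0 if $d_N\ll N/\log N$ and to 1 if $d_N\gg N/\log N$.

## 1. Introduction

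Let $\beta>0$, and let $x_1,\dots,x_N$ be real random variables with joint density

$$\mathrm{Const.}\prod_{i<j}|x_i-x_j|^\beta\prod_je^{-\frac\beta2NV(x_j)}.\tag{1.1}$$

For $\beta=2$ and $V(x)=2x^2$, these are the eigenvalues of the Gaussian Unitary Ensemble (GUE). We study the field $D_N(z)=-\sum_j\log|z-x_j|$. Fix $\eta>0$ and a point $x_0$ in the bulk, and put

$$W_N(\tau)=D_N\Big(x_0+\frac{i\eta-\tau}{d_N}\Big)-D_N\Big(x_0+\frac{i\eta}{d_N}\Big).$$

A tilde will denote centering by the expectation. Fyodorov, Khoruzhenko and Simm [9] proved for the GUE that, if

$$d_N\to\infty\quad\text{and}\quad d_N=o(N/\log N),\tag{1.2}$$

then the finite-dimensional distributions of $\tilde W_N$ converge to those of $B_0^{(\eta)}$, the regularized fractional Brownian motion (fBm) with $H=0$. This is the centered Gaussian process with $B_0^{(\eta)}(0)=0$ whose increment over a time $\tau$ has variance $\frac12\log(1+\tau^2/4\eta^2)$. The result was extended to other unitary invariant ensembles in [14] and, on a range of scales, to Wigner matrices in [17]. For general $\beta$ there is a mesoscopic central limit theorem [2], in which the temperature enters only through a factor $\sqrt{2/\beta}$.

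These theorems concern boundedly many values of the field, but a macroscopic interval carries about $d_N$ of them. The maximum, for example, depends on all these values, and its study has required separate arguments; see [3, 16] and the references there. One is therefore led to ask whether the *whole* field is fBm, and if so, down to which scale. The appropriate distance is total variation (TV). It is small exactly when two random objects can be coupled to coincide with high probability.

On the circle, the corresponding question for the Diaconis–Shahshahani theorem [6] was raised by Sarnak. Extending [10], Johansson and Lambert [12] showed that almost $N^{1/2}$ traces of a Haar unitary matrix are jointly Gaussian in total variation. In Wasserstein distance they reached $o(N^{2/3})$ traces, and they noted that this argument works for every $\beta$. They did not locate the point where the approximation fails. On the line, Stein's method gives multivariate Wasserstein bounds [15], and total variation bounds for fixed smooth linear statistics [1].

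We answer the question for the ensembles (1.1). The answer can be guessed from Dyson's formal weight [7] for a coarse-grained density $\rho$,

$$\exp\Big(\frac\beta2\iint\log|x-y|\,\rho(x)\rho(y)-\frac\beta2N\int V\rho-\gamma\int\rho\log\rho\Big),\qquad\gamma=1-\frac\beta2.$$

The first two terms produce fBm with $H=0$. The quadratic and cubic parts of the last term perturb each of $d_N$ modes by relative amounts $d_N/N$ and $(d_N/N)^2$. Such a perturbation should become visible when it exceeds $d_N^{-1/2}$, which suggests transitions at $N^{2/3}$ and $N^{4/5}$. We prove that both occur when $\gamma\ne0$. When $\gamma=0$ the corrections vanish to all orders. For the GUE the field is then fBm throughout the range (1.2), and this range is optimal in order of magnitude.

## 2. Main results

Let $\varrho$ be the equilibrium measure, $\mu=\sum_j\delta_{x_j}$ and $\nu=\mu-N\varrho$. We write $a\preceq b$ for $|a|\le N^{o(1)}b$. A quantity is *negligible* if it is $O(N^{-p})$ for every $p$, and $a\approx b$ means that $a-b$ is negligible. Estimates for families of functions are uniform over the family. We assume the following.

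**(A1)** On a bounded open interval $\mathcal O$, the potential is smooth and $\varrho$ has a smooth positive density. In particular $V'(x)=2\,\mathrm{p.v.}\!\int\varrho(dy)/(x-y)$ on $\mathcal O$.

**(A2)** For some $A_N\preceq1$, the event $\mathcal R=\{\sup_x|\nu((-\infty,x])|\le A_N\}$ fails with negligible probability.

On $\mathcal R$ we have $|\nu(g)|\le A_N\|g'\|_1$. Both assumptions hold, for every $\beta$, for the regular one-cut analytic potentials of [4], which include the quadratic one. Indeed, [4, Corollary 1.5] gives (A2) whenever $A_N/\log N\to\infty$.

Fix a compact interval $I\subset\mathcal O$ with $x_0$ in its interior, write $d=d_N$, and set

$$\mathbf W_N=\big(\tilde W_N(j)\big)_j,\qquad\mathbf B_N=\big(\sqrt{2/\beta}\,B_0^{(\eta)}(j)\big)_j,\qquad j\in\mathbb Z,\quad x_0-j/d\in I.$$

### 2.1. Power-law regime

Define

$$w(\theta)=\frac{\sum_{k\in\mathbb Z}e^{-2\eta|\theta+2\pi k|}}{\sum_{k\in\mathbb Z}e^{-2\eta|\theta+2\pi k|}/|\theta+2\pi k|},\qquad c_*=\frac{|2-\beta|}{8\pi\beta}\Big(\int_I\frac{dx}{\varrho(x)^2}\int_0^{2\pi}w(\theta)^2\frac{d\theta}{2\pi}\Big)^{1/2}.$$

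**Theorem 2.1.** *Assume (A1) and (A2), fix $\varepsilon>0$, and let $N^\varepsilon\le d_N\le N^{1-\varepsilon}$.*

*(i) For every $\beta>0$,*
$$\mathrm{TV}(\mathbf W_N,\mathbf B_N)=\operatorname{erf}\big(c_*\,d_N^{3/2}/N\big)+o(1).$$
*In particular, the distance tends to zero on this whole range if $\beta=2$.*

*(ii) Let $\beta\ne2$. The infimum of $\mathrm{TV}(\mathbf W_N,G)$ over all Gaussian vectors $G$ tends to 0 if $d_N\le N^{4/5-\varepsilon}$, and tends to 1 if $d_N\ge N^{4/5+\varepsilon}$.*

The Gaussian approximation behind this theorem does not depend on the regularization. With $\hat\psi(\xi)=\int\psi(x)e^{-i\xi x}dx$, put

$$\mathcal U\psi(x)=\beta\,\mathrm{p.v.}\!\int\frac{\psi(y)}{x-y}dy,\qquad X(\psi)=\nu(\mathcal U\psi),\qquad\langle\psi,\phi\rangle=\int\psi\,(\mathcal U\phi)'=\frac\beta2\int|\xi|\hat\psi\overline{\hat\phi}\,d\xi.$$

Thus $\tilde X(\psi)=-\beta\int\psi'\tilde D_N$, and $\|\psi\|^2=\langle\psi,\psi\rangle$ is the variance predicted by fBm.

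A linear space $\mathcal W=\mathcal W_N$ of smooth real functions, of dimension at most $N$, has *resolution* $m$ if, for a fixed compact $I'\subset\mathcal O$, each $j\ge0$ and all $\psi\in\mathcal W$,

$$\|\psi^{(j)}\|_2\preceq m^j\|\psi\|,\qquad\psi^{(j)}(x)\preceq\frac{\|\psi\|}{m(1+x^2)}\quad(x\notin I').\tag{2.1}$$

A *cutoff* is a fixed function in $C_c^\infty(\mathcal O)$ with values in $[0,1]$. Let $\chi$ be a cutoff equal to 1 near $I'$.

**Theorem 2.2.** *Assume (A1) and (A2). Let $\mathcal W$ have resolution $m\in[N^\varepsilon,N^{1-\varepsilon}]$, and let $G$ be the centered Gaussian process on $\mathcal W$ with covariance*
$$C(\psi,\phi)=\langle\psi,\phi\rangle-\frac\gamma N\int\frac{\chi\,\psi'\phi'}\varrho.$$
*Then*
$$\mathrm{TV}\big(\tilde X|_{\mathcal W},G\big)\preceq\frac1m+|\gamma|\frac{m^{5/2}}{N^2}.$$

The correction in $C$ agrees with the known small-wavenumber expansion of the structure function [8].

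To apply the theorem to $\mathbf W_N$, let $P$ be the Poisson kernel at height $\eta/d$. Let $\mathcal W_P$ consist of the functions $\psi=P*\mathsf b$, where $\mathsf b$ is a step function supported in $I$ with jumps $c_j$ at the points $y_j=x_0-j/d$. Then

$$\mathcal U\psi(x)=\beta\sum_jc_j\log|x-y_j-i\eta/d|.\tag{2.2}$$

Hence $\tilde X|_{\mathcal W_P}$ is $\mathbf W_N$ in other linear coordinates, and in these coordinates $\mathbf B_N$ has covariance $\langle\cdot,\cdot\rangle$.

The frequencies $|\xi|\le\pi d$ carry a fraction at least $4/\pi^2$ of $\|\hat{\mathsf b}\|_2^2$. Those with $|\xi|\le1/(2|I|)$ carry a fraction at most $1/(2\pi)$. Therefore

$$\|\mathsf b\|_2\le C\|\psi\|,\tag{2.3}$$

and it follows that $\mathcal W_P$ has resolution $d$.

### 2.2. Logarithmic regime

**Theorem 2.3.** *Consider the GUE, with $I\subset(-1,1)$.*

*(i) Under (1.2), $\mathrm{TV}(\mathbf W_N,\mathbf B_N)=O(1/d_N)$.*

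*(ii) If $d_N\le N$ and $d_N\log N/N\to\infty$, then $\mathrm{TV}(\mathbf W_N,\mathbf B_N)\to1$.*

So under (1.2), every limit theorem in distribution for the sampled fBm holds for the GUE as well, whatever the functional.

**Remark 2.4.** We do not describe the transition within a factor $N^{o(1)}$ of $N^{4/5}$, nor the constant at $d_N\asymp N/\log N$. The logarithmic regime is treated only for the GUE.

Section 3 proves Theorem 2.2. It starts from Johansson's loop equation [11], which was combined with Stein's method in [15]. The new point is that the error in this equation is again a Gaussian integration by parts defect, so that the equation can be iterated to all orders. Section 4 estimates cumulants and proves Theorem 2.1. Section 5 proves Theorem 2.3 using a residue identity special to $\beta=2$. The change of variables needed there is constructed in the Appendix.

## 3. Gaussian approximation in the power-law regime

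Let $N^\varepsilon\le m\le N^{1-\varepsilon}$ and $\varsigma=m/N$. We use three classes of objects.

- A family of functions is *$m$-smooth* if $\|f^{(j)}\|_\infty\preceq N^Cm^j$ for each $j$, with $C$ independent of $j$.
- A family belongs to $\mathcal G$ if it is supported in a fixed compact subset of $\mathcal O$ and $\|g^{(j)}\|_1\preceq m^{j-1}$ for each $j\ge0$. Then $\nu(g)\preceq1$ on $\mathcal R$.
- An *observable* is $F=F(\nu(f_1),\dots,\nu(f_n))$ with $m$-smooth $f_b$, where $n$, $|F|$ and $|\nabla F|$ are at most $N^C$ for all configurations.

For an observable, set

$$\partial_\psi F=\sum_b\partial_bF\int\psi f_b',\qquad\mathcal E_\psi(F)=\mathbb E\big[\partial_\psi F-X(\psi)F\big].$$

Fix an even real function $K_1$ with $\hat K_1\in C_c^\infty$ equal to 1 near zero, and let $K_M(x)=MK_1(Mx)$. Then $\|K_M*f-f\|_\infty\le C_jM^{-j}\|f^{(j)}\|_\infty$. Take $M=mN^\delta$ and let $\delta\to0$ slowly. This shows that for any $m$-smooth family there is $M\preceq m$ such that $K_M*f\approx f$, together with all derivatives. We say that $K_M$ *reproduces* the family.

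### 3.1. The loop equation to all orders

For $\psi\in C_c^\infty(\mathcal O)$, put $u=u_\psi=\psi/(N\varrho)$. Change variables along the flow of $u$, substitute $\mu=N\varrho+\nu$, and use (A1). For bounded $C^1$ functions $F$ with bounded gradient, this gives

$$\mathbb E\Big[\sum_ju(x_j)\partial_{x_j}F+F\Big(-X(\psi)+\gamma\mu(u')+\frac\beta2\iint\frac{u(x)-u(x')}{x-x'}\nu(dx)\nu(dx')\Big)\Big]=0.\tag{3.1}$$

**Proposition 3.1.** *Fix $p$, a family of observables $F$, and an $m$-smooth family of functions $\psi$ supported in a fixed compact subset of $\mathcal O$. There is a polynomially bounded random linear functional $\Lambda$ such that*
$$\mathbb E[X(\psi)F]=\mathbb E[\partial_\psi F]+\gamma\,\mathbb E[\Lambda(\psi)F]+O(N^{-p}).\tag{3.2}$$
*On $\mathcal R$, simultaneously for all $\psi$ in the span of the family,*
$$\Lambda(\psi)-\mu(u_\psi')\preceq\Big(\frac mN+\frac{m^3}{N^2}\Big)\|\psi\|_1.\tag{3.3}$$
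*If $\psi\in\mathcal G$, then on $\mathcal R$, up to an error $\preceq1/m$, $\Lambda(\psi)$ is a finite sum $\sum_{l\ge1}\varsigma^l\Lambda_l$. Here $\Lambda_l$ is an integral of products $\nu(g_1)\cdots\nu(g_l)$, with $g_i\in\mathcal G$, against a deterministic signed measure of total variation $\preceq1$.*

*Proof.* Let $K=K_M$, with $M\preceq m$ large enough to reproduce the functions of $t$ appearing below. Put

$$k(x,y)=u\Big(\frac{x+y}2\Big)K(y-x).$$

This kernel has three properties. First,
$$\int k(x,y)f_b'(y)\,dy=\int K(t)\,u(x+t/2)f_b'(x+t)\,dt\approx u(x)f_b'(x).$$
Second, $\int\partial_xk(y,y)\,dy=0$, because $\int u'=0$ and $K'(0)=0$. Third,
$$\mathrm{p.v.}\!\int\frac{k(x,y)}{y-x'}dy+\mathrm{p.v.}\!\int\frac{k(x',y)}{y-x}dy=\int K(t)\frac{u(x+t/2)-u(x'-t/2)}{x-x'+t}dt\approx\frac{u(x)-u(x')}{x-x'}.$$
Here we substituted $y=x+t$ and $y=x'-t$, and used that the divided difference is $m$-smooth in $t$.

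Next choose $M'\preceq m$ so that $K_{M'}$ reproduces $k$ in both variables. Let $g_z=m^{-1}\chi_1K_{M'}(\cdot-z)\in\mathcal G$, where $\chi_1$ is a cutoff equal to 1 near the support of $\psi$. In every Schwartz seminorm,
$$k(x,y)\approx m^2\iint k(z,z')g_z(x)g_{z'}(y)\,dz\,dz'.$$

Expand $m^2\iint k(z,z')\,\mathcal E_{g_{z'}}(F\nu(g_z))\,dz\,dz'$. By the first property, the terms where the derivative falls on $F$ give $\mathbb E\sum_b\partial_bF\,\nu(uf_b')$. By the second, the term where it falls on $\nu(g_z)$ is negligible. By the third, the term containing $X$ gives the double integral term of (3.1).

Since $\sum_ju(x_j)\partial_{x_j}F=\partial_\psi F+\sum_b\partial_bF\,\nu(uf_b')$, equation (3.1) becomes

$$\mathcal E_\psi(F)\approx-\gamma\,\mathbb E[F\mu(u_\psi')]-m^2\iint k(z,z')\,\mathcal E_{g_{z'}}\big(F\nu(g_z)\big)\,dz\,dz'.\tag{3.4}$$

The weight in the last term has total variation at most $C\varsigma\,m\|\psi\|_1$. As $F\nu(g_z)$ is again an observable, we may iterate. After $l_0$ steps the remainder is $\preceq N^C\varsigma^{l_0}$, where $C$ does not depend on $l_0$, by (A2). For large $l_0$ this proves (3.2).

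The resulting $\Lambda(\psi)-\mu(u_\psi')$ is a sum over $1\le l<l_0$ of integrals of $\nu(g_1)\cdots\nu(g_l)\mu(u_g')$, with $g,g_i\in\mathcal G$. The weights are linear in $\psi$ and have total variation $\preceq\varsigma^lm\|\psi\|_1$. Finally,
$$\mu(u_g')=-\int g\varrho'/\varrho+\varsigma\,\nu\big((g/\varrho)'/m\big).$$
The first term is $\preceq1/m$, and $(g/\varrho)'/m\in\mathcal G$. This gives the remaining assertions. ∎

We record how to handle the parts of test functions that leave the bulk. Say that $e$ is *remote of size $a$* if $(\mathcal Ue)'(x)\preceq a/(1+x^2)$. Then $X(e)\preceq a$ on $\mathcal R$. There are two sources of such functions.

- If $e$ and its first two derivatives are $\preceq a/(1+x^2)$, then $e$ is remote of size $a$.
- If the cutoff $\chi_1$ equals 1 near a fixed compact set supporting $g$, then $e=(1-\chi_1)\mathcal U^{-1}g$ is remote of size $\|g\|_{H^{-1}}$. Indeed, $\mathcal U^{-1}=-(\pi\beta)^{-2}\mathcal U$, so $e$ is obtained from $g$ by a smooth kernel. For large $x$ we have $\mathcal Ue=-\mathcal U(\chi_1\mathcal U^{-1}g)$, which gives the decay.

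### 3.2. Reduction to smooth test functions

Let $\psi_1,\dots,\psi_n$ be an orthonormal basis of $\mathcal W$. Put $f_a=\mathcal U\psi_a$ and $\mathbf X=(X(\psi_a))_a$.

**Lemma 3.2.** *For $v\in\mathbb R^n$, $\mathrm{TV}(\mathbf X+v,\mathbf X)\le N^C|v|$ up to a negligible error.*

*Proof.* For a unit vector $\psi\in\mathcal W$, let $g=\chi(\mathcal U\psi)'$. By (2.1), $\int\psi g=1-o(1)$, so $1\preceq\|g\|_2$. Since $g$ is $m$-smooth, $\|g'\|_2\preceq m\|g\|_2$. On $\mathcal R$ we obtain

$$|\nu(g^2)|\le2A_N\|g\|_2\|g'\|_2=o(N\|g\|_2^2).\tag{3.5}$$

Hence the matrix $\mathsf M=(\mu(\chi^2f_a'f_b'))_{a,b}$ satisfies $\mathsf M\ge\mathrm{Id}$ on $\mathcal R$.

Let $\vartheta$ be a smooth function of $n^{-1}\operatorname{Tr}\mathsf M^{-1}$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty]$. For smooth $h$ with $|h|\le1$, apply (3.1) with $u=\chi^2f_a'$ and $F=h(\mathbf X+sv)\,\vartheta\,(\mathsf M^{-1}v)_a$, and sum over $a$. The terms where the derivative falls on $h$ add up to $\mathbb E[\vartheta\,v\cdot\nabla h(\mathbf X+sv)]$. All other terms are bounded by $N^C|v|$. Integrate over $s\in[0,1]$ and use that $\vartheta=1$ on $\mathcal R$. ∎

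We may therefore convolve indicator functions with a Gaussian of polynomially small width. At a cost $O(1/N)$, it suffices to test against functions $h$ with $|h|\le1$ whose first three derivatives are bounded by $N^C$.

### 3.3. Interpolation and proof of Theorem 2.2

The bound (3.3) is efficient only at high frequencies. We therefore use an interpolation that replaces the high frequencies by Gaussians first. Let

$$\mathcal L=1-m^{-1}\partial_x^2,\qquad\psi^t=e^{-t\mathcal L}\psi,\qquad m_t=\min\big(m,\sqrt{m/t}\big),\qquad0\le t\le\log^2N.$$

The functions $\psi_a^t$ are $m_t$-smooth. They obey the second bound of (2.1) on the support of $1-\chi$. Define quadratic forms on $\mathcal W$ by

$$\Gamma_t(\psi)=C(\psi,\psi)-C(\psi^t,\psi^t),\qquad\Gamma^0_t(\psi)=\|\psi\|^2-\|\psi^t\|^2\ge(1-e^{-2t})\|\psi\|^2.$$

We claim that $\int_0^t\|\mathcal L\psi^s\|_2^2\,ds\preceq\Gamma_t^0(\psi)$. Put $\ell=1+\xi^2/m$. Up to constants, the two sides are the integrals of $(1-e^{-2t\ell})|\hat\psi|^2$ against $\ell$ and against $|\xi|$. For $1\le|\xi|\le M\preceq m$ we have $\ell\preceq|\xi|$. For suitable $M$, the other frequencies contribute $\preceq\min(1,t)\|\psi\|^2$ by (2.1). This proves the claim.

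Integration by parts gives $N^{-1}|\int\chi(\mathcal L\phi)'\phi'/\varrho|\le C\varsigma\|\mathcal L\phi\|_2^2$. Hence $\Gamma_t=(1+o(1))\Gamma_t^0$, and in particular $\Gamma_t$ is positive. Since $\|\mathcal L\psi^s\|_2$ decreases in $s$,

$$\|\psi\|+\|\psi^t\|_\infty+\|\mathcal L\psi^t\|_2\preceq t^{-1/2}\qquad\text{if }\Gamma_t(\psi)\le1.\tag{3.6}$$

For the middle term we used $\|\psi\|_\infty\preceq\|\psi\|$, which follows from (2.1) by interpolation.

Let $h_t$ be the convolution of $h$ with the centered Gaussian law of covariance $\Gamma_t$. For a linear functional $\alpha$ on $\mathcal W$, write $\|\alpha\|_t=\sup\{|\alpha(\psi)|:\Gamma_t(\psi)\le1\}$. Differentiating the Gaussian density gives the pointwise bounds

$$\Big|\sum_a\alpha(\psi_a)\partial_ah_t\Big|\le\|\alpha\|_t,\qquad\Big|\sum_{a,b}\alpha_1(\psi_a)\alpha_2(\psi_b)\partial_{ab}h_t\Big|\le2\|\alpha_1\|_t\|\alpha_2\|_t.\tag{3.7}$$

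Put $\Phi(t)=\mathbb E\,h_t\big((\tilde X(\psi^t_a))_a\big)$. Then $\Phi(0)=\mathbb Eh(\tilde{\mathbf X})$ and $\Phi(\log^2N)\approx\mathbb Eh(G)$. Moreover,

$$\Phi'(t)=-\sum_a\mathbb E\big[\tilde X(\mathcal L\psi_a^t)\,\partial_ah_t\big]+\sum_{a,b}C(\mathcal L\psi_a^t,\psi_b^t)\,\mathbb E[\partial_{ab}h_t].\tag{3.8}$$

To evaluate the first sum, take $\phi=\mathcal L\psi^t$ and a cutoff $\chi_1$ equal to 1 near the support of $\chi$. Define

$$\phi^*=N^{-1}\mathcal U^{-1}(\chi\phi'/\varrho),\qquad e=(1-\chi)\phi+\gamma(1-\chi_1)\phi^*.$$

Then $\langle\phi+\gamma\phi^*,\cdot\rangle=C(\phi,\cdot)$, and

$$\mu(u_{\chi\phi}')=\text{const}+X(\phi^*)+N^{-1}\nu\big(\phi\,(\chi/\varrho)'\big).$$

Apply Proposition 3.1 at resolution $m_t$, first to $\chi\phi$ and then to $\chi_1\phi^*$. Subtract $\mathbb EF$ times the same identity for $F=1$. For $F=\partial_ah_t$ this gives

$$\mathbb E[\tilde X(\phi)F]=\sum_b\big(C(\phi,\psi_b^t)-\langle e,\psi_b^t\rangle\big)\mathbb E[\partial_bF]+\mathbb E[\tilde R(\psi)F]+O(N^{-p}),$$

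where $R$ is the random linear functional

$$\begin{aligned}R(\psi)={}&X(e)+\frac\gamma N\nu\big(\phi(\chi/\varrho)'\big)+\gamma\big(\Lambda(\chi\phi)-\mu(u'_{\chi\phi})\big)\\&+\gamma^2\nu(u'_{\chi_1\phi^*})+\gamma^2\big(\Lambda(\chi_1\phi^*)-\mu(u'_{\chi_1\phi^*})\big).\end{aligned}$$

Suppose $\Gamma_t(\psi)\le1$. By (3.6), $\|\phi\|_{H^j}\preceq m_t^jt^{-1/2}$. Also $\|\phi^*\|_{H^j}\le CN^{-1}\|\phi\|_{H^{j+1}}$, and $e$ is remote of size $m^{-1}t^{-1/2}$. By (3.3), on $\mathcal R$,

$$\|R\|_t\preceq\Big(\frac1m+|\gamma|\frac{m_t}N+|\gamma|\frac{m_t^3}{N^2}\Big)t^{-1/2}.$$

Insert the identity into (3.8). The terms containing $C$ cancel. Bound the term containing $R$ by the first inequality in (3.7). For the term containing $e$, write $\langle e,\psi_b^t\rangle=\int(\mathcal Ue)'(x)\psi_b^t(x)\,dx$ and use the second inequality for each $x$. We find

$$\Phi'(t)\preceq\Big(\frac1m+|\gamma|\frac{m_t}N+|\gamma|\frac{m_t^3}{N^2}\Big)t^{-1/2}+\frac1{mt}.$$

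We use this for $t\ge N^{-C'}$, with $C'$ large, and the trivial bound $|\Phi'|\le N^C$ for smaller $t$. Integration gives

$$\mathbb Eh(\tilde{\mathbf X})-\mathbb Eh(G)\preceq\frac1m+|\gamma|\frac{m^{1/2}}N+|\gamma|\frac{m^{5/2}}{N^2}.$$

Since $m^{1/2}/N\le\max(1/m,\,m^{5/2}/N^2)$, the theorem follows. ∎

## 4. Cumulants and the two thresholds

### 4.1. Cumulants

**Lemma 4.1.** *Let $\psi_i\in\mathcal G$, and let $\kappa_k$ be the joint cumulant of $X(\psi_1),\dots,X(\psi_k)$. Then*
$$\kappa_2-\langle\psi_1,\psi_2\rangle+\frac\gamma N\int\frac{\psi_1'\psi_2'}\varrho\preceq\varsigma^2+\frac1m,\qquad\kappa_3+\frac\gamma{N^2}\int\frac{\psi_1'\psi_2'\psi_3'}{\varrho^2}\preceq\varsigma^3+\frac1m,$$
*and $\kappa_k\preceq\varsigma^{k-1}+1/m$ for every $k\ge3$.*

*Proof.* The Hilbert transform is bounded on $L^p$ for all $p>1$. So $\mathcal U^{\pm1}$ followed by a cutoff preserves $\mathcal G$. On $\mathcal R$, the discarded parts contribute $\preceq1/m$. To this accuracy, the variables $X(\psi)$ with $\psi\in\mathcal G$ and the variables $\nu(g)$ with $g\in\mathcal G$ form the same class. All their cumulants are $\preceq1$.

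Write $Y_i=X(\psi_i)$. Apply (3.2) to polynomials in $Y_2,\dots,Y_k$. Up to $O(N^{-p})$, with $p$ arbitrary, this gives

$$\kappa_k=\mathbf 1_{k=2}\langle\psi_1,\psi_2\rangle+\gamma\,\kappa\big(\Lambda(\psi_1),Y_2,\dots,Y_k\big).\tag{4.1}$$

We prove by induction on $q\ge0$ that $\kappa_k\preceq\varsigma^{\min(k-1,q)}+1/m$ for all $k\ge3$. The case $q=0$ was just noted.

The cumulant of a product $\nu(g_1)\cdots\nu(g_l)$ with $Y_2,\dots,Y_k$ is a sum of products of cumulants. The sum runs over partitions in which every block contains some $\nu(g_i)$, so there are at most $l$ blocks. A block containing $y\ge1$ of the variables $Y_i$ contributes $\preceq\varsigma^{\min(y-1,q)}+1/m$. Hence $\varsigma^l\Lambda_l$ contributes $\preceq\varsigma^{\min(k-1,q+l)}+1/m$ to (4.1). Since $l\geq1$, the induction is complete.

Next, (3.2) gives $\operatorname{Cov}(\nu(g),Y_i)+\int g\psi_i'\preceq\varsigma+1/m$ for $g\in\mathcal G$. Applying this to the linear part $\nu(u_{\psi_1}')$ of $\Lambda(\psi_1)$ gives the formula for $\kappa_2$.

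For $k=3$, all contributions to (4.1) are within the stated error except the two pairings of the quadratic part. By (3.4), that part is
$$-m^2\iint k(z,z')\,\nu(g_z)\,\nu(u'_{g_{z'}})\,dz\,dz'.$$
Pairing replaces the two copies of $\nu$ by $-\psi_2'$ and $-\psi_3'$, in either order. The result is $N^{-2}\int\psi_1(\psi_2'\psi_3')'/\varrho^2$. Integrate by parts, noting that the term containing $\varrho'$ is $\preceq m/N^2$. ∎

### 4.2. Local statistics

Let $\psi_j\in\mathcal W_P$ satisfy
$$\psi_j'=2P(\cdot-y_j)-P(\cdot-y_{j-L})-P(\cdot-y_{j+L}).$$
The number $d^{-2}\int(\psi_j')^3$ depends only on $\eta$ and $L$. It tends to $6d^{-2}\int P^3>0$ as $L\to\infty$. Fix $L$ so that it is positive.

Put $Z_j=\tilde X(\psi_j)$ and $\sigma_j^2=\mathbb EZ_j^2$. There are $\asymp d$ admissible indices $j$. Lemma 4.1 applies with $m=d$, because $\chi\psi_j\in\mathcal G$ and $(1-\chi)\psi_j$ is remote of size $d^{-2}$. With $\pi_{ij}=(1+|i-j|)^{-2}$, it gives

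$$\begin{gathered}\operatorname{Cov}(Z_i,Z_j)\preceq\pi_{ij}+\varsigma^2+\frac1d,\qquad\operatorname{Cov}(Z_i^2,Z_j^2)\preceq\pi_{ij}+\varsigma^3+\frac1d,\\\kappa(Z_i,Z_i,Z_j)\preceq\varsigma^2\pi_{ij}+\varsigma^3+\frac1d.\end{gathered}\tag{4.2}$$

### 4.3. Proof of Theorem 2.1(i)

For $\beta=2$ this is Theorem 2.2, so let $\beta\ne2$.

Suppose first that $d\ge N^{3/4}$. By Lemma 4.1, the means of $\sum_jZ_j^2$ under the laws of $\mathbf W_N$ and $\mathbf B_N$ differ by an amount of order $d\varsigma$. By (4.2), and by direct computation for $\mathbf B_N$, both variances are $\preceq d+d^2\varsigma^3$. Chebyshev's inequality shows that the distance tends to 1.

If $d\le N^{3/4}$, Theorem 2.2 reduces the problem to two centered Gaussian laws with covariances $\mathrm{Id}$ and $\mathrm{Id}-\gamma\mathsf A$. Here $\mathsf A$ represents the form $N^{-1}\int\chi\psi'\phi'/\varrho$ on $\mathcal W_P$. Use the basis $P*\mathbf 1_{[y_{j+1},y_j]}$, and put $\theta_k=\theta+2\pi k$. The forms $\langle\psi,\phi\rangle$ and $d^{-1}\int\psi'\phi'$ then have Toeplitz matrices with symbols

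$$4\pi\beta\sin^2\frac\theta2\sum_k\frac{e^{-2\eta|\theta_k|}}{|\theta_k|}\qquad\text{and}\qquad4\sin^2\frac\theta2\sum_ke^{-2\eta|\theta_k|}.$$

The second divided by the first is $w/(\pi\beta)$, which is bounded. So $\|\mathsf A\|\le C\varsigma$.

The number of eigenvalues of $\mathsf A/\varsigma$ above a level $s$ equals the number of positive eigenvalues of the matrix of $d^{-1}\int\chi\psi'\phi'/\varrho-s\langle\psi,\phi\rangle$. This matrix is Toeplitz with continuously varying coefficients and summable off-diagonal decay. By the Kac–Murdock–Szegő theorem [13], its eigenvalues are asymptotically distributed as the values of its symbol. Thus the eigenvalues of $\mathsf A/\varsigma$ are asymptotically distributed as $w(\theta)/(\pi\beta\varrho(x))$ on $I\times[0,2\pi]$. It follows that

$$\tfrac14|\gamma|\,\|\mathsf A\|_{HS}=(1+o(1))\,c_*d^{3/2}/N.$$

Pass to a subsequence along which $\frac12\gamma^2\|\mathsf A\|_{HS}^2\to\sigma^2\in[0,\infty]$. If $\sigma<\infty$, then since $\|\mathsf A\|\to0$, the log-likelihood ratio converges to $\mathcal N(\mp\sigma^2/2,\sigma^2)$ under the two laws. The distance therefore tends to $\operatorname{erf}(\sigma/2\sqrt2)$, as claimed. If $\sigma=\infty$, the quadratic form of $\mathsf A$ separates the two laws. ∎

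### 4.4. Proof of Theorem 2.1(ii)

The first assertion follows from Theorem 2.2. Now let $d\ge N^{4/5+\varepsilon}$, so that $1/d\le\varsigma^4$. Put

$$T=\sum_j(Z_j^3-3\sigma_j^2Z_j),\qquad\Delta=\sqrt d+d\varsigma^{5/2}.$$

By Lemma 4.1 and the choice of $L$, $|\mathbb ET|\asymp d\varsigma^2$. This exceeds $\Delta$ by a power of $N$.

Write $\kappa_{ab}$ for the cumulant of $a$ copies of $Z_i$ and $b$ copies of $Z_j$. The covariance of the $i$th and $j$th summands of $T$ is
$$\kappa_{33}+9\kappa_{22}\kappa_{11}+9\kappa_{21}\kappa_{12}+6\kappa_{11}^3.$$
Hence $\operatorname{Var}T\preceq\Delta^2$, by Lemma 4.1 and (4.2).

Suppose that, along a subsequence, Gaussian laws $\mathbb Q$ lie within distance $1-c$ of the law of $\mathbf W_N$, for some $c>0$. Let $S$ be a polynomial of degree at most three. By Chebyshev's inequality, the event $|S-\mathbb ES|^2\le(2/c)\operatorname{Var}S$ has $\mathbb Q$-probability at least $c/2$. The Carbery–Wright inequality [5] states that $\mathbb Q(|S|<s\|S\|_{L^2(\mathbb Q)})\le Cs^{1/3}$ for all such polynomials. Applied to $S-\mathbb ES$, it gives

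$$|\mathbb E_{\mathbb Q}S-\mathbb ES|\le C(\operatorname{Var}S)^{1/2}.\tag{4.3}$$

Let $p_j=\mathbb E_{\mathbb Q}Z_j$ and $q_j=\mathbb E_{\mathbb Q}Z_j^2-\sigma_j^2$. By (4.2) and (4.3), $p_j\preceq1$. Moreover, for all weights $v_j\preceq1$,

$$\sum v_jp_j\preceq\sqrt d+\varsigma\sum|v_j|,\qquad\sum v_jq_j\preceq\sqrt d+\varsigma^{3/2}\sum|v_j|.$$

Take successively $v_j=\operatorname{sgn}p_j$, $p_j$ and $p_j^2$. This gives $\sum|p_j|\preceq d\varsigma$, then $\sum p_j^2\preceq d\varsigma^2$ and $\sum p_jq_j\preceq\Delta$, and finally $\sum p_j^3\preceq\Delta$.

Since $\mathbb Q$ is Gaussian, $\mathbb E_{\mathbb Q}T=\sum_j(3p_jq_j-2p_j^3)\preceq\Delta$. This contradicts (4.3) for $S=T$. ∎

## 5. Logarithmic regime

From now on we consider the GUE, with $\mathcal O=(-1,1)$ and $\mathcal W=\mathcal W_P$. As before, $f=(\mathcal U\psi_a)_a$ and $\mathbf X=\nu(f)$ for an orthonormal basis $(\psi_a)$. Choose $\delta>0$ so that $\operatorname{supp}\chi\subset[-1+3\delta,1-3\delta]$. Under (1.2), put

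$$m=\max\big((3+20/\eta)d,\ N/\log^2N\big),\qquad r=N/m,\qquad A=A_N=\sqrt{r\log N}.$$

Then $\log N\ll A\ll r$, and (A2) holds with this $A_N$.

Let $\Pi(x)=\cosh2\pi\eta-\cos2\pi d(x-x_0)$. Both $\Pi$ and $1/\Pi$ are bounded for $|\operatorname{Im}x|\le10/m$. By (2.2), $f'$ has only simple poles, located at zeros of $\Pi$. So $\Pi f'$ is entire and bounded on $\mathbb R$, with spectrum in $[-2\pi d,2\pi d]$.

In particular, the function $g$ in the proof of Lemma 3.2 now satisfies $\|g'\|_2\le Cm\|g\|_2$. Since $Am=o(N)$, (3.5) and that lemma remain valid.

### 5.1. A residue identity

Let $S(y)=2\sum_j(y-x_j)^{-1}-4Ny$, understood as a principal value. By (A1), $\int\psi S=-X(\psi)$ for $\psi\in C_c^\infty(\mathcal O)$.

**Lemma 5.1.** *Let $G$ be a symmetric $C^1$ function of $N+1$ variables, bounded together with its gradient. Let $q(y)=p(y)e^{-2Ny^2}$, where $p$ is a polynomial of degree at most $2N$. Then*
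$$\mathbb E\int G(x_1,\dots,x_N,y)\big(q(y)S(y)-q'(y)\big)\,dy=0.$$

*Proof.* Put $x_{N+1}=y$. Then

$$q(y)S(y)-q'(y)=-e^{-2Ny^2}\prod_{j\le N}(y-x_j)^2\ \operatorname*{Res}_{z=y}\frac{p(z)}{\prod_{j\le N+1}(z-x_j)^2}.$$

The factor in front of the residue, multiplied by the GUE density, is symmetric in all $N+1$ variables. Integrate over the symmetric region $\min_{i\ne j}|x_i-x_j|>s$. By symmetry, the residue may be replaced by the average of all $N+1$ residues. This average is zero, since the rational function is $O(z^{-2})$ at infinity.

For the term $(y-x_j)^{-1}$, the principal value removes only the set $|y-x_j|\le s$. The other restrictions change the integral by $O(s\log(1/s))$, for fixed $N$. Let $s\to0$. ∎

### 5.2. A change of variables

The next proposition reproduces, by a small collective motion of the eigenvalues, the effect on $\mathbf X$ of moving a unit charge from $y$ to $y+t$. Write $\mathbf x=(x_1,\dots,x_N)$.

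**Proposition 5.2.** *On an enlarged probability space there is an event $\Omega$, on which are defined $J_{y,t}\in\mathbb C$ and $\mathbf x^{y,t}\in\mathbb C^N$ with the following properties. They are holomorphic for $|\operatorname{Im}y|<2/m$ and $|t|<3/m$, real for real $(y,t)$, and equal to $1$ and $\mathbf x$ at $t=0$. Moreover:*

*(a) $|J_{y,t}|\le e^{CAm|t|}$ and $|x_j^{y,t}-x_j|\le C/N$.*

*(b) For real $(y,t)$ and $|G|\le1$, $\mathbb EG(\mathbf x)\approx\mathbb E[\mathbf 1_\Omega J_{y,t}G(\mathbf x^{y,t})]$.*

*(c) For real $(y,t)$ with $|y|\le1-2\delta$, $\mathbf X(\mathbf x^{y,t})\approx\mathbf X(\mathbf x)+f(y+t)-f(y)$.*

*Proof.* See the Appendix.

### 5.3. Integration by parts and proof of Theorem 2.3(i)

**Proposition 5.3.** *If $F=F(\mathbf X)$ has $C^2$ norm at most $N^C$, then $\mathcal E_{\chi\psi_a}(F)\approx0$.*

*Proof.* We may replace $\chi\psi_a$ by $\psi=(K_m*\chi)\psi_a$. This function is holomorphic, polynomially bounded in $N$ and rapidly decaying in the strip $|\operatorname{Im}y|\le10/m$. On $\mathbb R$ it differs negligibly from $\chi\psi_a$ in every Schwartz seminorm. Let

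$$\lambda=\delta N,\qquad Q(t)=\frac{\sin\lambda t}{\pi t}\,e^{-\lambda mt^2/2}.$$

We need two facts about $Q$. Note that $e^{CA-\delta r/2}$ is negligible for every $C$.

First, if $g$ is holomorphic for $|t|\le2/m$, then

$$\Big|\int_{-1/m}^{1/m}Qg\,dt-g(0)\Big|\le Ce^{-\delta r/2}\sup|g|.\tag{5.1}$$

To see this, split the sine into exponentials. Move the two contours to the upper and lower halves of the boundary of the square $|\operatorname{Re}t|,|\operatorname{Im}t|\le1/m$. The pole at zero contributes $g(0)$.

Second, for $|\theta|\le1-2\delta$, the function $Q(\theta-\cdot)$ differs negligibly, in every Schwartz seminorm, from some $q$ allowed in Lemma 5.1. Indeed,
$$Q(t)=e^{-2Nt^2}\int e^{i\xi t}\,\mathsf w(\xi)\,d\xi,$$
where $2\pi\mathsf w$ is the convolution of $\mathbf 1_{[-\lambda,\lambda]}$ with a Gaussian density of variance $\lambda m-4N$. The range $|\xi|>2\lambda$ contributes negligibly.

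For $|\xi|\le2\lambda$, expand $e^{-2N(y-\theta)^2-i\xi y}$ in the Hermite functions of $2\sqrt N\,y$. The squared moduli of the coefficients are proportional to a Poisson law with mean
$$2N\theta^2+\xi^2/(8N)\le(2-\delta)N.$$
So the terms of degree above $2N$ are exponentially small, which proves the second fact.

Apply Lemma 5.1 with $G=F(\mathbf X+f(y)-f(\theta))$. Integrate against $\psi(\theta)\,d\theta$ and put $\theta=y+t$:

$$\mathbb E\iint\psi(y+t)\,F\big(\mathbf X+f(y)-f(y+t)\big)\big(Q'(t)+Q(t)S(y)\big)\,dy\,dt\approx0.$$

Fix $p$ and let $s=N^{-p}$. Replace $S(y)$ by $S_s(y)=\frac12(S(y+is)+S(y-is))$. This costs $O(N^Cs)$, where here and below $C$ does not depend on $p$. Then restrict to $|t|\le1/m$, and use (b) and (c) for each $(y,t)$. We obtain

$$\mathbb E\Big[\mathbf 1_\Omega F(\mathbf X)\int_{-1/m}^{1/m}(Q'g_1+Qg_2)\,dt\Big]=O(N^Cs),\tag{5.2}$$

where

$$g_1(t)=\int\psi(y+t)J_{y,t}\,dy,\qquad g_2(t)=\int\psi(y+t)J_{y,t}\,S_s(y;\mathbf x^{y,t})\,dy.$$

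In the two halves of $g_2$, move the $y$-contour to $\operatorname{Im}y=\pm1/m$. No pole is crossed: for real $t$, property (a) and Cauchy's estimate give $|\operatorname{Im}x_j^{y,t}|\le C|\operatorname{Im}y|/r$. On the new contours the poles stay at distance at least $1/(2m)$, for complex $t$ as well.

Thus $g_1$ and $g_2$ extend holomorphically to $|t|<3/m$, where they are bounded by $N^Ce^{CA}$. By integration by parts and (5.1), the inner integral in (5.2) is $\approx g_2(0)-g_1'(0)$.

Now $g_2(0)=-X(\psi)+O(N^Cs)$. For real $t$, properties (b) and (c) give

$$\mathbb E[\mathbf 1_\Omega F(\mathbf X)g_1(t)]\approx\int\psi(y+t)\,\mathbb EF\big(\mathbf X+f(y)-f(y+t)\big)\,dy.$$

By (a), $|g_1|\le N^C$ on the disc $|t|\le1/(Am)$. Taking the difference quotient between $t=0$ and $t=s$, we get
$$\mathbb E[\mathbf 1_\Omega Fg_1'(0)]=-\mathbb E[\partial_\psi F]+O(N^Cs).$$
Hence $\mathcal E_\psi(F)=O(N^{C-p})$ for every $p$. ∎

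*Proof of Theorem 2.3(i).* Repeat the interpolation of Section 3.3 with $\mathcal L=1$ and
$$C(\phi,\psi)=\tfrac12\big(\langle\chi\phi,\psi\rangle+\langle\phi,\chi\psi\rangle\big).$$
For $\psi=P*\mathsf b$, write
$$(1-\chi)\psi=\int_I\mathsf b(y)e_y\,dy,\qquad e_y=(1-\chi)P(\cdot-y).$$
We have $\|e_y\|+\|(\mathcal Ue_y)'\|_\infty=O(1/d)$. By (2.3), the form $C$ is within $O(1/d)$ of $\langle\cdot,\cdot\rangle$ in Hilbert–Schmidt norm. So the two Gaussian laws are at distance $O(1/d)$.

By Proposition 5.3, only the terms containing $\tilde X((1-\chi)\psi_a)$ survive in (3.8). By (3.7) and (2.3), up to a negligible error,

$$|\Phi'(t)|\le\frac{Ce^{-t}}{\sqrt{1-e^{-2t}}}\Big(\int_I\operatorname{Var}X(e_y)\,dy\Big)^{1/2}.$$

The Gaussian Poincaré inequality gives $\operatorname{Var}\nu(g)\le C\|g'\|_\infty^2$. So the last factor is $O(1/d)$, and integration in $t$ completes the proof. ∎

### 5.4. Proof of Theorem 2.3(ii)

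Here $d=N^{1-o(1)}$. Let $Z_j=\tilde W_N(j+1)-2\tilde W_N(j)+\tilde W_N(j-1)$. This is the centered linear statistic of a function $f_j$ satisfying

$$|f_j|+d^{-1}|f_j'|\le\frac{C}{(1+d|x-y_j|)^{2}},\qquad|\hat f_j(\xi)|=\frac{4\pi}{|\xi|}e^{-\eta|\xi|/d}\sin^2\frac\xi{2d}.$$

By (A2), smoothly truncating $f_j$ to $|x-y_j|\le N^{-3/4}$ changes $\operatorname{Var}Z_j$ by $O(N^{-c})$, for some $c>0$. For the truncated function $f$, the variance is $\frac12\iint(f(x)-f(y))^2\mathsf K_N(x,y)^2$, where $\mathsf K_N$ is the GUE kernel.

The Christoffel–Darboux formula and the Plancherel–Rotach asymptotics give two estimates:

- for $x$ in the bulk, $\int_{|y-x|>N^{-2/3}}\mathsf K_N(x,y)^2\,dy=O(N^{2/3})$;
- for $x,y$ within $2N^{-2/3}$ of $y_j$, $\mathsf K_N$ equals the sine kernel of density $N\varrho(y_j)$ up to $O(N^{1/3})$.

Since $\|f\|_2^2=O(1/d)$, these yield

$$\operatorname{Var}Z_j=\frac1{4\pi^2}\int\min\big(|\xi|,2\pi N\varrho(y_j)\big)|\hat f_j|^2\,d\xi+O(N^{-c}).$$

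For $\mathbf B_N$, the minimum is replaced by $|\xi|$. That variance is larger by at least $ce^{-CN/d}-O(N^{-c})=N^{-o(1)}$.

Consider $T=\sum_j\min(Z_j^2,\log^4N)$. The truncation has a negligible effect under both laws, so the two means of $T$ differ by $N^{1-o(1)}$. Under $\mathbf B_N$, the variance of $T$ is $O(N)$.

As a function of the point configuration, $T$ changes by $O(\log^2N)$ when one point is added or removed. Pemantle and Peres [19] proved the following for determinantal processes with Hermitian kernel and $N$ points on average: a function that changes by at most 1 under these operations deviates from its mean by $a$ with probability at most $5\exp(-a^2/(16(a+2N)))$. So under the GUE the fluctuations of $T$ are at most $N^{1/2+o(1)}$. Thus $T$ separates the two laws. ∎

## Appendix. Proof of Proposition 5.2

Smooth changes of variables for log-gases are a standard tool; see [11, 20]. Here we randomize the change of variables, which makes its Jacobian explicit.

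**Construction.** Let $\varphi$ be Meyer's scaling function [18]. It is a real Schwartz function with compactly supported Fourier transform and orthonormal integer translates. Every bounded $g$ with spectrum in $[-2\pi/3,2\pi/3]$ satisfies $g=\sum_ag(a)\varphi(\cdot-a)$.

Put $\varphi_a(x)=\varphi(mx-a)$ and $\mathcal A=\{a\in\mathbb Z:|a|\le(1-\delta)m\}$. With a cutoff $\chi_0$ equal to 1 on $[-1+\delta/2,1-\delta/2]$, define

$$\zeta_a=\frac{\chi_0\Pi\varphi_a}\varrho,\qquad T_cx=x+\frac1N\sum_{a\in\mathcal A}c_a\zeta_a(x),\qquad c\in\mathbb C^{\mathcal A},\quad|c|_\infty\le3A.$$

Then $|T_cx-x|\le CA/N$ and $|T_c'-1|\le CA/r=o(1)$.

Let the $c_a$ be standard Gaussians conditioned on $|c_a|\le3A$, independent of each other and of $\mathbf x$. Put $\omega_j=T_c^{-1}x_j$. Given $\omega$, the density of $c$ on the cube is proportional to $e^{U(c)}$, where

$$U(c)=-\frac12\sum_ac_a^2+\sum_{i,j}\log\frac{T_c\omega_i-T_c\omega_j}{\omega_i-\omega_j}-2N\sum_j(T_c\omega_j)^2.$$

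The diagonal terms are understood as $\log T_c'(\omega_j)$. The function $U$ is holomorphic on the complex polydisc $|c|_\infty<3A$.

Let $\mu_\omega=\sum_j\delta_{\omega_j}$ and $\nu_\omega=\mu_\omega-N\varrho$. Call $\omega$ *good* if $\sup_x|\nu_\omega((-\infty,x])|\le C_0A$. For a large constant $C_0$, this holds on $\mathcal R$. Put
$$\Omega=\{\omega\text{ is good},\ |c|_\infty\le2A\}.$$
In the estimates below, $\omega$ is good and $c$ ranges over the polydisc.

**The density.** We claim that $|\partial_aU|\le CA$. We have

$$\partial_aU=-c_a+\frac1N\iint\frac{\zeta_a(x)-\zeta_a(y)}{T_cx-T_cy}\,\mu_\omega(dx)\mu_\omega(dy)-4\int\zeta_a(x)\,T_cx\,\mu_\omega(dx).$$

Let $\mathsf p(x)=(1+|mx-a|)^{-2}$, so that $\mu_\omega(\mathsf p)\le Cr$. Replacing $T_c$ by the identity changes the first kernel by at most $CAm^2N^{-1}\mathsf p(x)\mathsf p(y)$. It therefore changes the double integral term by $O(A)$, and it changes the last term by $O(Ar/N)$.

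After this replacement, the computation behind (3.1) shows that the two integral terms add up to

$$-\nu_\omega\big(\mathcal U(\zeta_a\varrho)\big)+\frac1N\iint\frac{\zeta_a(x)-\zeta_a(y)}{x-y}\,\nu_\omega(dx)\nu_\omega(dy).$$

The derivative of $\mathcal U(\zeta_a\varrho)$ is bounded by $Cm\,\mathsf p$. The mixed derivative of the last kernel is bounded by $Cm^3\mathsf p(x)\mathsf p(y)$. Integration by parts bounds the two terms by $CA$ and $CA^2/r$, which proves the claim.

**The coordinates.** For $a\in\mathbb Z$, put
$$\Theta_a(c)=m\sum_j\int_{\omega_j}^{T_c\omega_j}\frac{\varphi_a}\Pi.$$
For $b\in\mathcal A$ and each $k$,

$$\partial_b\Theta_a=\frac mN\int\frac{\varphi_a}\Pi(T_cx)\,\zeta_b(x)\,\mu_\omega(dx)=\delta_{ab}+O_k\Big(\frac Ar(1+|a-b|)^{-k}\Big).\tag{A.1}$$

This follows by replacing $T_c$ by the identity, replacing $\mu_\omega$ by $N\varrho$, and using orthonormality.

So the Jacobian matrix $D\Theta$ of $\Theta=(\Theta_a)_{a\in\mathcal A}$ is within $o(1)$ of the identity as an operator on $\ell^1$. The same holds with any weight $(1+|a-a_0|)^k$, for fixed $k$. In particular, $\Theta$ is injective on the polydisc. One more differentiation gives $\sum_{a,b'}|\partial_b\partial_{b'}\Theta_a|\le C/r$. Hence $|\partial_b\log\det D\Theta|\le C/r$.

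Let $|c|_\infty\le2A$ and $|v|_1=O(1)$. The contraction principle gives a unique $c^v$ with $\Theta(c^v)=\Theta(c)+v$. It is holomorphic in $v$, real for real data, and satisfies $|c^v-c|_1\le2|v|_1$. The same bound holds in the weighted norms. Define

$$J_v=e^{U(c^v)-U(c)}\frac{\det D\Theta(c)}{\det D\Theta(c^v)},\qquad\mathbf x^v=(T_{c^v}\omega_j)_j.$$

We obtain $J_{y,t}$ and $\mathbf x^{y,t}$ by taking $v_a=m\int_y^{y+t}\varphi_a/\Pi$.

**The three properties.** Since $|v|_1\le Cm|t|$, property (a) follows from the bounds above.

For real $v$, the map $c\mapsto c^v$ is injective on the real cube of radius $2A$. Its image lies in the cube of radius $3A$. The image contains the cube of radius $A$, because $(c^{-v})^v=c$. Change variables conditionally on $\omega$. The error in (b) is then at most
$$\mathbb P(\omega\text{ is not good})+\mathbb P(|c|_\infty>A),$$
which is negligible.

Finally, the sampling formula gives $f'=\sum_a(\Pi f')(a/m)\,\varphi_a/\Pi$. Therefore

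$$\mathbf X(\mathbf x^v)-\mathbf X(\mathbf x)-f(y+t)+f(y)=\frac1m\sum_{a\notin\mathcal A}(\Pi f')(a/m)\big(\Theta_a(c^v)-\Theta_a(c)-v_a\big).$$

The vectors $v$ and $c^v-c$ are bounded in $\ell^1$ with weight $(1+|a-my|)^k$, for every $k$. If $|y|\le1-2\delta$ and $a\notin\mathcal A$, then $|a-my|\ge\delta m$. By (A.1), the last sum is negligible. This proves (c). ∎
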